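\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcounter{claimcount}[thm]

\newcommand{\Claim}[1]{\par\medskip\refstepcounter{claimcount}%
  \noindent{\sc Claim \theclaimcount.}\ {\sl #1}\par\smallskip}
\newenvironment{claimproof}{\noindent{\em Proof.}\ }%
  {\hfill$\Diamond$~{\scriptsize\tt Claim~\theclaimcount}\par\medskip}
\newcommand{\Example}[1]{\par\medskip\refstepcounter{thm}%
  \noindent{\em Example \thethm.}\ #1\hfill$\diamondsuit$\par\medskip}
\newcommand{\sss}[1]{\paragraph*{\sc #1:}}
\newcommand{\dfn}[1]{{\sf\em #1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\Zn}{\Z_{/n}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
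\newcommand{\sP}{\mathcal{P}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\epsilon}

\title{Surjective Cellular Automata with Few Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sA$ be a finite set, and let $\Phi$ be a surjective cellular automaton (CA) on $\sA^{\Z^D}$. Among the configurations of spatial period $n$, let $\pi_n(\Phi)$ be the proportion which are also periodic in time. Boyle and Lee conjectured that, for $D=1$, this proportion can decay exponentially in $n$. We prove that it can decay like a stretched exponential: for every $\gamma<\frac12$ there is a two-to-one CA with $\pi_n(\Phi)\leq\exp(-n^\gamma)$ for all large $n$. If $D\geq2$, then every $\gamma<D$ is attained by a surjective CA, and the bound $D$ is optimal. The conjecture itself remains open. Our examples are linear CA driven by codings of rotations on finite tori.

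\medskip
{\footnotesize
\begin{tabular}{rl}
{\bf MSC:}& 37B15 (primary), 37B10, 68Q80 (secondary)\\
{\bf Keywords:}& Cellular automata, jointly periodic points, rotation, linear cocycle.
\end{tabular}}
\end{abstract}

Fix a dimension $D\geq1$ and a finite alphabet $\sA$, and write $\Lat:=\Z^D$. A \dfn{cellular automaton} (CA) is a self-map $\Phi$ of $\sA^\Lat$ obtained by applying one local rule at every site; equivalently, $\Phi$ is continuous and commutes with the shifts \cite{Hedlund}. A configuration is \dfn{$n$-periodic} if it is fixed by the shifts in $n\Lat$. There are $|\sA|^{n^D}$ such configurations, and $\Phi$ maps this finite set into itself. Those which lie on a cycle of $\Phi$ are called \dfn{jointly periodic}. We define
\[
 \pi_n(\Phi)\quad:=\quad
 \frac{\#\{\text{$n$-periodic configurations which are $\Phi$-periodic}\}}{|\sA|^{n^D}}.
\]
If $\Phi$ is injective, then $\pi_n(\Phi)=1$. If $\Phi$ is not surjective, then its image omits some finite pattern, so $\pi_n(\Phi)$ is exponentially small in $n^D$. Very little is known between these two cases.

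In \cite{BoyleLee}, Boyle and Lee studied the growth rate $\nu(\Phi):=|\sA|\cdot\limsup_n\pi_n(\Phi)^{1/n}$ of the jointly periodic points when $D=1$. They made two conjectures, the first of which was already a known question \cite{BoyleKitchens,BlanchardTisseur}:
\begin{itemize}
\item The jointly periodic points of every surjective CA are dense.
\item Some surjective CA has $\nu(\Phi)<|\sA|$. That is, $\pi_n(\Phi)\leq e^{-cn}$ for some $c>0$ and all large $n$ \cite[Conjecture 1.4]{BoyleLee}.
\end{itemize}
We are concerned with the second conjecture. Computer experiments support it strongly, but Boyle and Lee could not prove it for any example. The difficulty is to control {\em every} large $n$. The CA $1+\sigma$ over $\Z_{/2}$ has $\pi_n=2^{-n}$ when $n$ is a power of two \cite{MOW}, yet every surjective linear CA has $\pi_p\geq1/|\sA|$ for all large primes $p$ \cite[\S3]{BoyleLee}. The other mechanisms collected in \cite[\S3]{BoyleLee} also give lower bounds, and the later work \cite{VSE} is experimental. We know of no surjective CA for which even $\pi_n(\Phi)\to0$ has previously been proved.

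In this paper we construct surjective CA such that
\[
 \pi_n(\Phi)\quad\leq\quad\exp(-n^\gamma)\qquad\text{for all large $n$.}
\]
If $D=1$, we can do this for any $\gamma<\frac12$ (Theorem \ref{T:one}). This falls short of the conjecture, which asks for exponential decay. If $D\geq2$, we can do it for any $\gamma<D$ (Theorem \ref{T:two}). This determines the optimal exponent in those dimensions (Corollary \ref{C:exponent}), although it does not give a bound of the form $\exp(-cn^D)$.

The method has parallels in Pivato's study of CA on {\em quasisturmian} configurations, which code the orbits of a torus rotation \cite{Pivato}. On such configurations, the recurrence of the rotation governs the iterates of the CA. Any prescribed block can be planted in a coding \cite[\S7]{Pivato}, and a linear CA of trace zero collapses the codings of a typical rotation along well-chosen return times \cite[\S13]{Pivato}. We borrow the idea of such a collapse. Our rotation runs along the time axis. One layer of our CA codes a minimal rotation of a finite torus, and this coding perturbs the linear CA $1+\sigma$ on another layer. By minimality, the coding eventually displays the block that we need to make $1+\sigma$ collapse, whatever the value of $n$.

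In \S\ref{S:prelim} we fix notation for linear skew products and finite rotations. In \S\ref{S:driven} we define a driven version of $1+\sigma$, and show that $T(T-1)/2$ independent switches can always be set so that it erases $T$ bits (Corollary \ref{C:collapse}). \S\ref{S:clocks} and \S\ref{S:free} supply the switches. In \S\ref{S:clocks} we build a reversible CA containing short `clocks' with long prime periods, and in \S\ref{S:free} we show that a random configuration contains many clocks whose phases vary independently of everything else (Proposition \ref{P:free}). \S\ref{S:one} treats dimension one, and \S\ref{S:two} treats higher dimensions.

Sections \ref{S:one} and \ref{S:two} are independent of one another; each uses \S\ref{S:prelim}--\S\ref{S:free}.

\section{Preliminaries and Notation}\label{S:prelim}

For integers $k\leq\ell$, we write $[k..\ell]$ and $[k..\ell)$ for the closed and half-open intervals of integers. Let $\Zn:=\Z/n\Z$, and let $\F$ be the field with two elements. We identify the $n$-periodic configurations with $\sA^{(\Zn)^D}$; when $D=1$ we call them \dfn{rings}. Random configurations are always uniformly distributed. A CA is \dfn{reversible} if it is bijective; it then permutes the $n$-periodic configurations. The CA $1+\sigma$ on $\F^\Z$ is given by $(1+\sigma)(\bu)_i=u_i+u_{i+1}$. It is surjective and exactly two-to-one.

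\sss{Linear skew products}
Let $R$ be a permutation of a finite set $X$, and let $Y$ be a finite $\F$-vector space. Given a linear map $\Lambda_x:Y\to Y$ for each $x\in X$, the \dfn{skew product} is the map
\[
 \Phi(x,y)\ :=\ (Rx,\ \Lambda_xy).
\]
Thus $\Phi^T(x,y)=(R^Tx,\Lambda_x^{(T)}y)$, where $\Lambda_x^{(T)}:=\Lambda_{R^{T-1}x}\circ\cdots\circ\Lambda_{Rx}\circ\Lambda_x$. We call $x$ the \dfn{driver}.

\begin{lemma}\label{L:skew}
Let $x\in X$, and suppose that $\dim\ker\Lambda^{(T)}_{R^tx}\geq k$ for some $t\geq0$ and $T\geq1$. Then $(x,y)$ is $\Phi$-periodic for a proportion at most $2^{-k}$ of the points $y\in Y$.
\end{lemma}
\begin{proof}
Let $\tau\geq t+T$ be a common multiple of the periods of all $\Phi$-periodic points. If $(x,y)$ is periodic, then $y=\Lambda_x^{(\tau)}y$, so $y$ is in the image of $\Lambda_x^{(\tau)}$. This map is a composition in which $\Lambda^{(T)}_{R^tx}$ is one factor, so its rank is at most $\dim Y-k$.
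\end{proof}

\sss{Finite rotation systems}
Let $p_1,\ldots,p_K$ be distinct primes, let $\bT:=\Z_{/p_1}\times\cdots\times\Z_{/p_K}$, and let $\varsigma$ be the rotation of $\bT$ by $(1,\ldots,1)$. The Chinese Remainder Theorem says:

\begin{lemma}\label{L:minimal}
If no $p_k$ divides $Q$, then $\varsigma^Q$ is minimal. That is: for any integers $\theta_1,\ldots,\theta_K$, there is a multiple $t\geq0$ of $Q$ with $t\equiv\theta_k\pmod{p_k}$ for all $k$.\qed
\end{lemma}

\sss{Two standard estimates}
By the Prime Number Theorem, if $x$ is large, then the interval $[x,\frac54x)$ contains at least $x/(5\log x)$ primes. By Chernoff's inequality, a binomial random variable of mean at least $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Driven linear automata}\label{S:driven}

Give each site $i$ two bits $(v_i,z_i)\in\F^2$. Given two \dfn{signals} $a_i,b_i\in\F$ at each site, we define a linear map $\Lambda[\ba,\bb]:(\bv,\bz)\mapsto(\bv',\bz')$ in three stages:
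\begin{equation}\label{E:driven}
 u_i\ :=\ v_i+b_iz_i,\qquad z_i'\ :=\ z_i+a_iu_i,\qquad v_i'\ :=\ u_i+u_{i+1}.
\end{equation}
The first two stages are invertible at each site, and the third is $1+\sigma$.

Now let the sites form the ring $\Zn$. A \dfn{schedule} of length $T$ is a choice of signals $a_i(s),b_i(s)$ for all $i\in\Zn$ and $s\in[0..T)$. Its \dfn{evolution} is the linear map
\[
 \Lambda^{(T)}\ :=\ \Lambda[\ba(T-1),\bb(T-1)]\circ\cdots\circ\Lambda[\ba(0),\bb(0)].
\]
We find the kernel of $\Lambda^{(T)}$ by solving (\ref{E:driven}) sideways, with transfer matrices. All matrices will have entries in $\F$, and rows and columns indexed by $[0..T)$. Let $\bE_{s,s'}$ be the matrix whose only nonzero entry is at $(s,s')$, and let $\bS:=\sum_{s=0}^{T-2}\bE_{s,s+1}$. The \dfn{transfer matrix} at site $i$ is
\begin{equation}\label{E:transfer}
 \bM_i\quad:=\quad\bI+\bS+\sum_{0\leq s<s'<T}b_i(s+1)\,a_i(s')\,\bE_{s,s'},
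\end{equation}
and the \dfn{holonomy} of the schedule is $\bH:=\bM_{n-1}\cdots\bM_1\bM_0$. These matrices are all upper unitriangular.

\begin{prop}\label{P:holonomy}
If $\bH=\bI$, then $\dim\ker\Lambda^{(T)}\geq T$.
\end{prop}
\begin{proof}
Take any column vector $U_0\in\F^T$, and define $U_{i+1}:=\bM_iU_i$. Since $\bH=\bI$, we have $U_n=U_0$, so $U_i$ is well defined for $i\in\Zn$. Let $u_i(s)$ be the entry of $U_i$ in row $s$. For $s\in[0..T)$, put
\[
 z_i(s)\ :=\ \sum_{s'=s}^{T-1}a_i(s')u_i(s')\qquad\text{and}\qquad
 v_i(s)\ :=\ u_i(s)+b_i(s)z_i(s).
\]
Put $v_i(T):=0$ and $z_i(T):=0$.

\Claim{For every $s\in[0..T)$, the map $\Lambda[\ba(s),\bb(s)]$ sends $(\bv(s),\bz(s))$ to $(\bv(s+1),\bz(s+1))$, and its first stage produces $\bu(s)$.}
\begin{claimproof}
The first two equations of (\ref{E:driven}) hold by the definitions of $v_i(s)$ and $z_i(s)$. For the third, if $s<T-1$, then
\[
 u_i(s)+u_{i+1}(s)\ \overset{(*)}{=}\ u_i(s+1)+b_i(s+1)\sum_{s'>s}a_i(s')u_i(s')\ =\ v_i(s+1),
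\]
where $(*)$ is row $s$ of $U_{i+1}=\bM_iU_i$. The last row of the same equation gives $u_i(T-1)+u_{i+1}(T-1)=0=v_i(T)$.
\end{claimproof}

Thus $(\bv(0),\bz(0))\in\ker\Lambda^{(T)}$. This vector depends linearly on $U_0$. By Claim 1 it determines $\bu(s)$ for every $s$, and hence determines $U_0$. So we have embedded $\F^T$ in $\ker\Lambda^{(T)}$.
\end{proof}

\Example{Suppose all signals are zero. Then $\bH=(\bI+\bS)^n$. If $2^k$ is the largest power of two dividing $n$, then Lucas' Theorem says that $\bH=\bI$ exactly when $T\leq2^k$. Thus $1+\sigma$ erases $2^k$ bits of the ring, as in \cite{MOW}. If $n$ is odd, this is only one bit.}

To obtain $\bH=\bI$ for other values of $n$, we use the signals. A \dfn{switchboard} of size $T$ is a family of schedules of length $T$, indexed by the settings of $T(T-1)/2$ on/off switches. There is one switch for each pair $s<s'$ in $[0..T)$, and we require:
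\begin{description}
\item[(S)] Whatever the settings of the other switches, toggling switch $(s,s')$ adds $\bE_{s,s'}$ to one transfer matrix, and leaves the other transfer matrices unchanged.
\end{description}
Nothing else is assumed. In particular, the signals which the switches do not control may be arbitrary.

\begin{lemma}\label{L:switch}
Every switchboard contains a schedule with $\bH=\bI$.
\end{lemma}
\begin{proof}
By {\bf(S)}, toggling switch $(s,s')$ adds $\bX\bE_{s,s'}\bY$ to $\bH$, where $\bX$ and $\bY$ are products of transfer matrices. The $(r,r')$ entry of the added matrix is $\bX_{r,s}\bY_{s',r'}$. Since $\bX$ and $\bY$ are upper unitriangular, this entry is $1$ if $(r,r')=(s,s')$, and is $0$ unless $r\leq s$ and $r'\geq s'$. So the toggle flips $\bH_{s,s'}$, and fixes every other entry $\bH_{r,r'}$ with $r'-r\leq s'-s$.

Now visit the pairs $(s,s')$ in order of increasing $s'-s$, toggling the switch whenever $\bH_{s,s'}=1$. Each visit clears one entry above the diagonal, and no later visit disturbs it.
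\end{proof}

\begin{cor}\label{C:collapse}
Every switchboard of size $T$ contains a schedule with $\dim\ker\Lambda^{(T)}\geq T$.\qed
\end{cor}

\section{Clocks\protect\footnotemark}\label{S:clocks}
\footnotetext{The construction in this section is needed in \S\ref{S:free}, \S\ref{S:one} and \S\ref{S:two}.}

We now build the driver. It is a partitioned CA in the sense of \cite{MoritaHarao}, in which a particle is steered by rotors, as in the Eulerian walks of \cite{PDDK}. Components with coprime periods have been used before to obtain long temporal periods in CA; see \cite{GravnerLiu}.

Fix an integer $B\geq2$. A letter of the alphabet $\sC$ consists of a \dfn{wall bit} $w\in\{0,1\}$, a \dfn{digit} $d\in[1..B]$, and a \dfn{state}
\[
 (\ell,r,\rho)\ \in\ \{0,1\}\times[0..2B]\times\{0,1\}.
\]
We call $\ell$ and $\rho$ the left and right \dfn{ports}. Observe that
\begin{equation}\label{E:size}
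 |\sC|\ =\ 8B(2B+1)\ \leq\ 20B^2.
\end{equation}
For each digit $d$, let $\kappa_d$ be the permutation of states which consists of the cycle
\[
 (1,0,0)\mapsto(0,1,1)\mapsto\cdots\mapsto(0,B,1)\mapsto(0,B+1,0)\mapsto\cdots\mapsto(0,B+d,0)\mapsto(1,0,0),
\]
and fixes all other states. In particular, $\kappa_d$ fixes $(0,r,0)$ for $r\leq B$.

The CA $\Theta:\sC^\Z\to\sC^\Z$ never changes wall bits or digits. Each step has two halves:
\begin{description}
\item[(C1)] At every site $i$, apply $\kappa_{d_i}$ to the state.
\item[(C2)] For every $i$ with $w_i=0$, exchange the ports $\rho_{i-1}$ and $\ell_i$.
\end{description}
Both halves are invertible, so $\Theta$ is reversible. If $w_i=1$, then no information passes between sites $i-1$ and $i$; we say there is a \dfn{wall} between them. Site $i$ \dfn{ticks} when $w_i=\ell_i=1$. Let $\chi(\bc)\in\F^\Z$ be the indicator function of the ticking sites of $\bc\in\sC^\Z$.

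Given digits $d_1,\ldots,d_m$, the \dfn{initial word} is the word of length $m$ with these digits, in which the first letter has $w=1$ and state $(1,0,0)$, and all other letters have $w=0$ and state $(0,0,0)$. If it is followed by a wall, then it evolves independently of its surroundings.

\begin{prop}\label{P:clock}
\
\begin{description}
\item[(a)] The initial word, followed by a wall, has least period
\[
 P\ =\ \sum_{j=1}^mB^{j-1}(B+1+d_j).
\]
Its first site ticks exactly once per period, and its other sites never tick.
\item[(b)] Different digit strings of length $m$ give different periods, and these all lie in $[B^m..5B^m)$.
\item[(c)] Let $\sP_m$ be the set of these periods which are prime. There is $c=c(B)>0$ such that $|\sP_m|\geq cB^m/m$ for all large $m$.
\end{description}
\end{prop}
\begin{proof}
{\bf(a)} Define $P_{m+1}:=0$ and $P_j:=B(1+P_{j+1})+d_j+1$, so that $P_1=P$. Consider words with the same digits and wall bits as the initial word. Such a word is \dfn{$j$-ready} if site $j$ has state $(1,0,0)$, every later site has state $(0,0,0)$, and every earlier site has a state $(0,r,0)$ with $r\leq B$.

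\Claim{Start from a $j$-ready word. Then the first half of step number $P_j$ restores this word. After each earlier half-step, $\ell_j=0$ and the sites before $j$ are unchanged.}
\begin{claimproof}
We use downward induction on $j$. The first half of step 1 puts site $j$ in state $(0,1,1)$. If $j=m$, then the wall keeps it in this state. If $j<m$, then {\bf(C2)} produces a $(j+1)$-ready word, with site $j$ in state $(0,1,0)$. By induction, that word is restored halfway through the $P_{j+1}$th further step, and {\bf(C2)} then returns the particle to the right port of site $j$.

In either case, after $1+P_{j+1}$ steps, site $j$ has state $(0,1,1)$ and all later sites have state $(0,0,0)$. The same argument now applies again. So after $B(1+P_{j+1})$ steps, site $j$ has state $(0,B,1)$. The next $d_j$ steps take it through $(0,B+1,0),\ldots,(0,B+d_j,0)$, and the first half of the following step takes it to $(1,0,0)$. Until that moment $\ell_j=0$, so the sites before $j$ are not disturbed.
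\end{claimproof}

The initial word is $1$-ready, and there is a wall on its left. So Claim 1 says that it returns after $P_1$ steps, and that $\ell_1=0$ at all intermediate times. The other sites have $w=0$, so they cannot tick.

{\bf(b)} Let $x_m:=(B+2)(B^m-1)/(B-1)$. Then $B^m\leq x_m\leq4B^m$, and
\[
 P\ =\ x_m+\sum_{j=1}^mB^{j-1}(d_j-1).
\]
Thus the digit strings correspond bijectively to the integers in $[x_m..x_m+B^m)$.

{\bf(c)} This interval contains all the integers in $[x_m,\frac54x_m)$. Now use the Prime Number Theorem.
\end{proof}

\Example{Let $B=2$, $m=1$ and $d_1=1$. The only site runs through the states $(1,0,0)$, $(0,1,1)$, $(0,2,1)$, $(0,3,0)$, and ticks once every four steps.}

Let $\sW_m\subset\sC^m$ be the union of the orbits of those initial words of length $m$ whose periods are prime. By Proposition \ref{P:clock}, each $p\in\sP_m$ contributes exactly $p$ words, so
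\begin{equation}\label{E:words}
 |\sW_m|\ =\ \sum_{p\in\sP_m}p\ \geq\ B^m\,|\sP_m|.
\end{equation}

\section{Free clocks in random rings\protect\footnotemark}\label{S:free}
\footnotetext{The estimates in this section are needed in \S\ref{S:one} and \S\ref{S:two}.}

Fix $\eps>0$, and choose $B$ so that $6\log20<\eps\log B$. Given $n$, let $m:=\lceil6\log n/\log B\rceil$. Thus every $p\in\sP_m$ satisfies
\begin{equation}\label{E:long}
 p\ \geq\ B^m\ \geq\ n^6.
\end{equation}

Consider $L$ rings in $\sC^{\Zn}$, where $L\leq2n$, each evolving under $\Theta$. In each ring, mark the $\lfloor n/(m+1)\rfloor$ disjoint intervals $[k(m+1)..(k+1)(m+1))$ which fit inside $[0..n)$, and call them \dfn{slots}. A slot is \dfn{occupied} if its first $m$ letters form a word in $\sW_m$ and its last letter has $w=1$. In this case we call its first $m$ sites a \dfn{clock}. The sites of the $L$ rings which belong to no clock form the \dfn{background}.

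Every clock has a wall at each end. So the background evolves by a permutation which depends on the positions of the clocks, but not on their contents. Let $Q$ be the least period of the background. A clock is \dfn{free} if its period does not divide $Q$, and is not the period of any other clock in the $L$ rings.

\begin{prop}\label{P:free}
Let the $L$ rings be independent and random. If $n$ is large, then:
\begin{description}
\item[(a)] Each ring has at least $n^{1-\eps}$ slots. The slots are occupied independently, with a common probability $\beta\geq n^{-\eps}$.
\item[(b)] For every $x>0$, the probability that at least $x$ clocks are not free is at most $e^{-x/2}$.
\end{description}
\end{prop}
\begin{proof}
{\bf(a)} The first assertion holds because $m=O(\log n)$. The slots are disjoint, so they are independent. Finally,
\[
 \beta\ =\ \frac{|\sW_m|}{2\,|\sC|^m}
 \ \overset{(*)}{\geq}\ \frac{cB^{2m}}{2m\,(20B^2)^m}
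 \ =\ \frac{c}{2m}\,20^{-m}
 \ \overset{(\dagger)}{\geq}\ n^{-\eps}.
\]
Here $(*)$ is by (\ref{E:size}), (\ref{E:words}) and Proposition \ref{P:clock}(c), while $(\dagger)$ holds for large $n$ by the choice of $B$ and $m$.

{\bf(b)} Condition on the set of occupied slots and on all letters of the background. This determines $Q$. The clocks are then independent, and each is uniformly distributed on $\sW_m$. List them in a fixed order. Call a clock \dfn{bad} if its period divides $Q$ or equals the period of an earlier clock.

\Claim{Given all earlier clocks, a clock is bad with probability at most $n^{-3}$.}
\begin{claimproof}
There are at most $2n^2$ sites altogether. Hence $Q\leq|\sC|^{2n^2}$, so $Q$ has at most $2n^2\log_2|\sC|$ prime divisors. Also there are at most $2n^2$ earlier clocks. So only $O(n^2)$ periods would make the clock bad. The probability that its period is a given prime $p\in\sP_m$ is
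\[
 \frac{p}{|\sW_m|}\ \overset{(*)}{\leq}\ \frac{5}{|\sP_m|}\ \overset{(\dagger)}{\leq}\ \frac{5m}{c\,n^6},
\]
where $(*)$ is by (\ref{E:words}) and Proposition \ref{P:clock}(b), and $(\dagger)$ is by (\ref{E:long}) and Proposition \ref{P:clock}(c). So the clock is bad with probability $O(n^{-4}\log n)$.
\end{claimproof}

By Claim 1, any $k$ specified clocks are all bad with probability at most $n^{-3k}$. Thus the probability that at least $k$ clocks are bad is at most $(2n^2)^kn^{-3k}\leq e^{-k}$.

If a clock is neither free nor bad, then it is the first clock with its period, and a later clock with that period is bad. So the number of clocks which are not free is at most twice the number of bad clocks. Now take $k:=\lceil x/2\rceil$.
\end{proof}

Fix the $L$ rings, and let $Q'$ be the product of $Q$ and the periods of all clocks which are not free. Outside the free clocks, the ticks are periodic in time with period $Q'$. Let $p_1,\ldots,p_K$ be the periods of the free clocks. Their ticks are a coding of the rotation $(\bT,\varsigma)$ of \S\ref{S:prelim}: the $k$th clock ticks when the $k$th coordinate takes one particular value.

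\begin{lemma}\label{L:tune}
Let $n\geq2$. For any integers $\theta_1,\ldots,\theta_K$, there is a time $t\geq0$ which is a multiple of $2nQ'$, and which satisfies $t\equiv\theta_k\pmod{p_k}$ for all $k$.
\end{lemma}
\begin{proof}
By the definition of a free clock, the primes $p_k$ are distinct and do not divide $Q'$. By (\ref{E:long}), they do not divide $2n$. Apply Lemma \ref{L:minimal}.
\end{proof}

\section{Periodic points in dimension one}\label{S:one}

\begin{thm}\label{T:one}
For every $\gamma<\frac12$, there is a finite alphabet $\sA$ and a surjective, two-to-one CA $\Phi:\sA^\Z\to\sA^\Z$ such that $\pi_n(\Phi)\leq\exp(-n^\gamma)$ for all large $n$.
\end{thm}

To prove Theorem \ref{T:one}, choose $\eps>0$ with $(1-3\eps)/2>\gamma$, and let $B$ and $\Theta$ be as in \S\ref{S:free}. Let $\sA:=\sC^2\times\F^2$, and define
\[
 \Phi(\bc,\bc',\bv,\bz)\quad:=\quad
 \Big(\Theta(\bc),\ \Theta(\bc'),\ \Lambda[\chi(\bc),\chi(\bc')](\bv,\bz)\Big).
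\]
The first two stages of (\ref{E:driven}), followed by $\Theta\times\Theta$, form a reversible CA. The map $\Phi$ is this CA followed by $1+\sigma$ on one bit. So $\Phi$ is surjective and two-to-one. On the $n$-periodic configurations, $\Phi$ is a linear skew product whose driver is the pair of rings $(\bc,\bc')$.

We apply \S\ref{S:free} to these $L=2$ rings. A site $i$ is \dfn{tunable} if it is the first site of a free clock in $\bc$, and also of a free clock in $\bc'$.

\begin{lemma}\label{L:one}
Let $1\leq T\leq n$ and $n\geq2$, and suppose $(\bc,\bc')$ has at least $T(T-1)/2$ tunable sites. Then $(\bc,\bc',\bv,\bz)$ is $\Phi$-periodic for a proportion at most $2^{-T}$ of the pairs $(\bv,\bz)$.
\end{lemma}
\begin{proof}
For each choice of $\theta_1,\ldots,\theta_K$, take the time $t$ given by Lemma \ref{L:tune}, and consider the schedule
\[
 \ba(s)\ :=\ \chi\big(\Theta^{t+s}\bc\big),\qquad\bb(s)\ :=\ \chi\big(\Theta^{t+s}\bc'\big),\qquad s\in[0..T).
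\]
Since $Q'$ divides $t$, the signals which do not come from free clocks are the same for all choices. The $k$th free clock affects only one signal at one site, and that signal depends only on $\theta_k$. Since $p_k>T$, we can choose $\theta_k$ so that this clock ticks at any one prescribed $s\in[0..T)$ and at no other. We can also choose $\theta_k$ so that it does not tick in $[0..T)$ at all.

Assign a different tunable site $i$ to each pair $s<s'$ in $[0..T)$. Make its clock in $\bc$ tick at $s'$. Make its clock in $\bc'$ tick at $s+1$ if the switch $(s,s')$ is on, and keep that clock silent if the switch is off. By (\ref{E:transfer}),
\[
 \bM_i\ =\ \bI+\bS+\bE_{s,s'}\quad\text{if the switch is on,}\qquad
 \bM_i\ =\ \bI+\bS\quad\text{if it is off.}
\]
Set $\theta_k:=0$ for all remaining free clocks. We have built a switchboard of size $T$, and every one of its schedules occurs somewhere along the orbit of $(\bc,\bc')$. Now combine Corollary \ref{C:collapse} with Lemma \ref{L:skew}.
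\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Let $n$ be large, let $\mu:=n^{1-3\eps}$, and let $T:=\lfloor\sqrt{\mu/2}\rfloor$. Choose $(\bc,\bc')$ at random.

By Proposition \ref{P:free}(a), the number of slot positions which are occupied in both rings is binomial, with mean at least $n^{1-\eps}\beta^2\geq\mu$. So it is at least $\mu/2$, except with probability $e^{-\mu/8}$. By Proposition \ref{P:free}(b), fewer than $\mu/4$ clocks are not free, except with probability $e^{-\mu/8}$.

When both of these events occur, there are at least $\mu/4\geq T(T-1)/2$ tunable sites, and Lemma \ref{L:one} applies. Hence
\[
 \pi_n(\Phi)\quad\leq\quad2e^{-\mu/8}+2^{-T}.
\]
Since $(1-3\eps)/2>\gamma$, this is at most $\exp(-n^\gamma)$ when $n$ is large.
\end{proof}

\noindent{\em Remarks.} {\bf(i)} The CA $\Phi$ is closing, because it is the composition of a reversible CA with $1+\sigma$ acting on one bit. Boyle and Kitchens proved that every closing CA has dense jointly periodic points \cite{BoyleKitchens}. So even in the class where density is known, the jointly periodic points can be rare at all large periods.

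{\bf(ii)} Boyle and Lee showed that composing a surjective CA with a suitable reversible CA can bring $\nu$ arbitrarily close to $|\sA|$ \cite[\S3]{BoyleLee}. In Theorem \ref{T:one}, such a composition destroys periodic points instead.

\section{Periodic points in higher dimensions}\label{S:two}

\begin{thm}\label{T:two}
Let $D\geq2$ and $\gamma<D$. There is a finite alphabet $\sA$ and a surjective CA $\Phi:\sA^{\Z^D}\to\sA^{\Z^D}$ such that $\pi_n(\Phi)\leq\exp(-n^\gamma)$ for all large $n$.
\end{thm}

Every self-map of a finite set has a periodic point, so $\pi_n(\Phi)\geq|\sA|^{-n^D}$ for every CA. Thus we get:

\begin{cor}\label{C:exponent}
Let $D\geq2$. The supremum of the exponents $\gamma$ for which some surjective CA in dimension $D$ has $\pi_n\leq\exp(-n^\gamma)$ for all large $n$ is exactly $D$.\qed
\end{cor}

To prove Theorem \ref{T:two}, we first take $D=2$. We run one copy of (\ref{E:driven}) in each row. The rows need not collapse at the same time, so they can all use the same clocks.

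Choose $\eps>0$ with $2-2\eps>\gamma$, and let $B$ and $\Theta$ be as in \S\ref{S:free}. Let $\sA:=\sC^2\times\F^2\times\F^2$, and write a configuration as $(\bc,\bc',\ba,\bb,\bv,\bz)$. The site $(i,j)$ lies in column $i$ and row $j$. The CA $\Phi$ makes the following updates simultaneously, using the old values on all right-hand sides:
\begin{description}
\item[(H1)] Apply $\Theta$ to each column of $\bc$ and each column of $\bc'$.
\item[(H2)] Replace $a_{i,j}$ by $a_{i,j-1}+\chi(\bc)_{i,j}$, and replace $b_{i,j}$ by $b_{i,j-1}+\chi(\bc')_{i,j}$.
\item[(H3)] Apply (\ref{E:driven}) to each row of $(\bv,\bz)$, with the signals in that row of $(\ba,\bb)$.
\end{description}
The rules {\bf(H1)} and {\bf(H2)} define a reversible CA $R$ on the driver $(\bc,\bc',\ba,\bb)$. As in \S\ref{S:one}, $\Phi$ is a reversible CA followed by $1+\sigma$ on one bit of each row, so $\Phi$ is surjective.

Fix an $n$-periodic driver. We apply \S\ref{S:free} to the $L=2n$ rings formed by the columns of $\bc$ and $\bc'$. Column $i$ is \dfn{$T$-rich} if each of its two rings contains at least $T$ free clocks.

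\begin{lemma}\label{L:bus}
Let $1\leq T\leq n$ and $n\geq2$. Fix a row $j$ and a set $I$ of $T$-rich columns. Prescribe arbitrary words $\alpha_i,\alpha_i'\in\F^T$ for each $i\in I$. Then there is a time $t\geq0$ such that, along the $R$-orbit of the driver,
\[
 a_{i,j}(t+s)=\alpha_i(s)\quad\text{and}\quad b_{i,j}(t+s)=\alpha'_i(s),
 \qquad\text{for all $i\in I$ and $s\in[0..T)$.}
\]
Furthermore, $t$ can be chosen so that the signals in the other columns, during $[t..t+T)$, do not depend on the prescribed words.
\end{lemma}
\begin{proof}
Consider one column $i$ of $\ba$; the argument for $\bb$ is identical. We pass to a moving frame, by defining $\bg(t)\in\F^{\Zn}$ by $g_h(t):=a_{i,h+t}(t)$. Let $\be_h$ be the standard basis vectors of $\F^{\Zn}$. By {\bf(H2)}, a tick in row $h$ at time $t$ adds $\be_{h-t-1}$ to $\bg$. Hence
\begin{equation}\label{E:frame}
 \bg(t)\quad=\quad\bg(0)+\bg^*(t)+\sum_k\bg^k(t).
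\end{equation}
Here $k$ ranges over the free clocks in this ring, $\bg^k(t)$ is the total contribution of clock $k$ at times before $t$, and $\bg^*(t)$ is the total contribution of all other ticks at times before $t$.

If a source of ticks has period $P$, then its contributions at times $t$ and $t+nP$ are equal. So its contributions over any $2nP$ consecutive times add up to zero. Thus $\bg^*$ has period $2nQ'$, and $\bg^k$ has period $2np_k$.

\Claim{For any free clock $k$ in this ring and any $h\in\Zn$, there are multiples $\theta^0,\theta^1\geq0$ of $2n$ such that
\[
 \bg^k(\theta^1+s)\ =\ \bg^k(\theta^0+s)+\be_h\qquad\text{for all $s\in[0..T)$.}
\]}
\begin{claimproof}
The clock ticks once every $p_k$ steps, and $p_k$ is coprime to $n$. So there is a time $t_*\geq p_k$ at which it ticks and contributes $\be_h$. The function $\bg^k$ is constant on $[t_*-p_k+1..t_*]$ and on $[t_*+1..t_*+p_k]$, and its two values differ by $\be_h$. By (\ref{E:long}), $p_k\geq2n+T$. So each of these intervals contains $T$ consecutive integers beginning with a multiple of $2n$.
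\end{claimproof}

Suppose $i\in I$. Choose free clocks $k_0,\ldots,k_{T-1}$ in this ring, and apply Claim 1 to clock $k_r$ with $h=j-r$. Given a bit $e_r\in\{0,1\}$ for each $r\in[0..T)$, set $\theta_{k_r}:=\theta^{e_r}$. Do the same, with independent bits, in both rings of every column in $I$. Set $\theta_k:=0$ for all remaining free clocks, and let $t$ be the time given by Lemma \ref{L:tune}.

Both $t$ and $\theta_k$ are multiples of $2n$, so $t\equiv\theta_k\pmod{2np_k}$. Therefore, for $s\in[0..T)$,
\[
 \bg(t+s)\quad\overset{(*)}{=}\quad\bg(0)+\bg^*(s)+\sum_k\bg^k(\theta_k+s)
 \quad\overset{(\dagger)}{=}\quad\bar\bg(s)+\sum_{r=0}^{T-1}e_r\,\be_{j-r},
\]
where $\bar\bg(s)$ does not depend on any of the chosen bits. Here $(*)$ is by (\ref{E:frame}) and periodicity, and $(\dagger)$ is by Claim 1. Since $n$ divides $t$ and $T\leq n$, it follows that
\[
 a_{i,j}(t+s)\quad=\quad g_{j-s}(t+s)\quad=\quad\bar g_{j-s}(s)+e_s.
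\]
So we can choose the bits $e_s$ to produce any word $\alpha_i$. If $i\notin I$, then $(*)$ holds with every $\theta_k=0$, so the signals in column $i$ do not depend on the chosen bits.
\end{proof}

\begin{lemma}\label{L:two}
Let $1\leq T\leq n$ and $n\geq2$, and suppose the driver has at least $T$ columns which are $T$-rich. Then the proportion of pairs $(\bv,\bz)$ which complete it to a $\Phi$-periodic configuration is at most $2^{-nT}$.
\end{lemma}
\begin{proof}
Fix a row $j$. Assign a different $T$-rich column $i(s')$ to each $s'\in[1..T)$. In column $i(s')$, let the prescribed word $\alpha$ be the indicator of $\{s'\}$. Let the prescribed word $\alpha'$ have $\alpha'(s+1)=1$ exactly when $0\leq s<s'$ and the switch $(s,s')$ is on, and let its other entries be $0$. By (\ref{E:transfer}), the transfer matrix at this site of row $j$ is
\[
 \bM_{i(s')}\quad=\quad\bI+\bS+\sum_{s<s'\,:\ (s,s')\text{ is on}}\bE_{s,s'}.
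\]
So Lemma \ref{L:bus} yields a switchboard of size $T$, all of whose schedules occur in row $j$ along the orbit of the driver.

By Corollary \ref{C:collapse} and Lemma \ref{L:skew}, a proportion at most $2^{-T}$ of the possible contents of row $j$ are periodic together with the driver. The $n$ rows of $(\bv,\bz)$ do not interact, and in a $\Phi$-periodic configuration every row must be periodic together with the driver. So these proportions multiply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
{\bf Case 1:} ($D=2$) \ Let $n$ be large, let $\mu:=n^{1-2\eps}$, and let $T:=\lfloor\mu/4\rfloor$. Choose the driver at random.

Call a column \dfn{poor} if one of its two rings has fewer than $\mu/2$ clocks. By Proposition \ref{P:free}(a), the number of clocks in a ring is binomial with mean at least $\mu$. So the columns are poor independently, each with probability at most $2e^{-\mu/8}$. The probability that at least $n/2$ columns are poor is therefore at most
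\[
 2^n\big(2e^{-\mu/8}\big)^{n/2}\quad\leq\quad e^{-n\mu/32}.
\]
By Proposition \ref{P:free}(b), the probability that at least $n\mu/16$ clocks are not free is also at most $e^{-n\mu/32}$.

Suppose that neither of these events occurs. Then at most $n/4$ columns contain $\mu/4$ or more clocks which are not free. So at least $n/4$ columns are neither of this kind nor poor. Each such column is $T$-rich, and $n/4\geq T$. Hence Lemma \ref{L:two} applies, and
\[
 \pi_n(\Phi)\quad\leq\quad2e^{-n\mu/32}+2^{-nT}.
\]
Since $2-2\eps>\gamma$, this is at most $\exp(-n^\gamma)$ when $n$ is large.

{\bf Case 2:} ($D>2$) \ Let $\Phi_2$ be the CA from Case 1 for the exponent $\gamma-(D-2)<2$. Let $\Phi$ apply $\Phi_2$ separately to every coset of $\Z^2\times\{0\}$ in $\Z^D$. Then $\Phi$ is surjective. An $n$-periodic configuration consists of $n^{D-2}$ independent planes, and it is $\Phi$-periodic exactly when each plane is $\Phi_2$-periodic. Thus, for large $n$,
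\[
 \pi_n(\Phi)\quad=\quad\pi_n(\Phi_2)^{\,n^{D-2}}\quad\leq\quad\exp(-n^\gamma).\qedhere
\]
\end{proof}

\noindent{\sc Questions:} (a) \ Can the exponent $\frac12$ in Theorem \ref{T:one} be raised to $1$? Our argument spends about $T^2$ clocks to erase $T$ bits, and a ring of length $n$ has fewer than $n$ clocks. In \S\ref{S:two} we avoid this loss by reusing the clocks for many rows, and we see no analogue of this in dimension one.

(b) \ Is there a surjective CA, in any dimension $D$, with $\pi_n(\Phi)\leq\exp(-cn^D)$ for all large $n$? For $D=1$ this is the conjecture of Boyle and Lee. The probability that no slot is occupied is $\exp(-o(n^D))$, and we have no control over such drivers. To reach the conjecture by this method, one would need clocks which are present in all but an exponentially small proportion of configurations.

(c) \ Our alphabets grow as $\gamma$ approaches its limit. Does some surjective CA on $\{0,1\}^\Z$ satisfy $\pi_n(\Phi)\leq\exp(-n^\gamma)$ for some $\gamma>0$ and all large $n$?

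\begin{thebibliography}{99}

\bibitem{BlanchardTisseur}
F.~Blanchard and P.~Tisseur.
Some properties of cellular automata with equicontinuity points.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 569--582.

\bibitem{BoyleKitchens}
M.~Boyle and B.~Kitchens.
Periodic points for onto cellular automata.
{\em Indag. Math. (N.S.)} 10 (1999), 483--493.

\bibitem{BoyleLee}
M.~Boyle and B.~Lee.
Jointly periodic points in cellular automata: computer explorations and conjectures.
{\em Experiment. Math.} 16 (2007), 293--302; arXiv:math/0607178.

\bibitem{GravnerLiu}
J.~Gravner and X.~Liu.
Maximal temporal period of a periodic solution generated by a one-dimensional cellular automaton.
{\em Complex Systems} 30 (2021).

\bibitem{Hedlund}
G.~A. Hedlund.
Endomorphisms and automorphisms of the shift dynamical system.
{\em Math. Systems Theory} 3 (1969), 320--375.

\bibitem{MOW}
O.~Martin, A.~M. Odlyzko and S.~Wolfram.
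Algebraic properties of cellular automata.
{\em Comm. Math. Phys.} 93 (1984), 219--258.

\bibitem{MoritaHarao}
K.~Morita and M.~Harao.
Computation universality of one-dimensional reversible (injective) cellular automata.
{\em Trans. IEICE} E72 (1989), 758--762.

\bibitem{Pivato}
M.~Pivato.
Cellular automata versus quasisturmian shifts.
{\em Ergodic Theory Dynam. Systems} 25 (2005); arXiv:math/0503502.

\bibitem{PDDK}
V.~B. Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy.
Eulerian walkers as a model of self-organized criticality.
{\em Phys. Rev. Lett.} 77 (1996), 5079--5082.

\bibitem{VSE}
H.~A. Vu, N.~Schnitzer and E.~Ewing.
Surjective span 6 cellular automata.
Preprint (2023), arXiv:2306.06562.

\end{thebibliography}

\end{document}
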